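# Reduced cycles on toric varieties: a short proof of the Fischer–Pommersheim theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer and Pommersheim showed that a complement map lifts equivariant intersection with divisors on a toric variety to the level of cycles. They also showed that the resulting Todd cycle has the Berline–Vergne and Garoufalidis–Pommersheim functions as its coefficients. We derive all of their theorems from one observation: a choice of complements gives every equivariant class a unique *reduced* representative. Commutativity, locality, additivity and the comparison theorem are each an instance of this uniqueness.

## 1. The theorem

Let $N$ be a lattice with dual $M$. Cones are polyhedral, and all cones, subspaces, linear forms and projections are rational. For a cone $\sigma\subset N_{\mathbb R}$, let $L_\sigma$ be its span. Write $\sigma\le\delta$ if $\sigma$ is a face of $\delta$, and $\sigma\lessdot\delta$ if it is a facet. In the latter case, $n_{\delta\sigma}\in N/(N\cap L_\sigma)$ is the primitive generator of the image of $\delta$.

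Let $\Lambda=\operatorname{Sym}M_{\mathbb Q}$ be the ring of polynomials on $N_{\mathbb Q}$, and let $\hat\Lambda$ be the ring of formal power series. For a fan $\Sigma$, let $Z(\Sigma)\subset\hat Z(\Sigma)$ be the free modules over $\Lambda$ and $\hat\Lambda$ on symbols $V_\sigma$, $\sigma\in\Sigma$. Their elements are *cycles*. The symbol $V_\sigma$ stands for an orbit closure in the toric variety $X=X_\Sigma$.

A *complement map* $\Psi$ is a family of projections $p_L:N_{\mathbb R}\to L$, indexed by some set of subspaces, such that
$$p_L\circ p_{L'}=p_L\qquad\text{whenever }L\subset L'.$$
This is the transpose of the definition in [FP1]. Put $p_\sigma=p_{L_\sigma}$ and $\Psi(\sigma)=\{m\in M_{\mathbb Q}:m=m\circ p_\sigma\}$. A cone is *generic* if $p_\sigma$ is defined for each of its faces $\sigma$. A fan is generic if its cones are, and a polyhedron is generic if its inner normal cones are.

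A *divisor* $D$ means an invariant $\mathbb Q$-Cartier divisor. It is a family of linear forms $d_\sigma$ on the spaces $L_\sigma$, compatible with restriction to faces. Put $d_\sigma^\Psi=d_\sigma\circ p_\sigma$, and define a $\hat\Lambda$-linear operator by
$$D\,V_\sigma=d_\sigma^\Psi\,V_\sigma+\sum_{\delta\gtrdot\sigma}\langle d_\delta-d_\sigma^\Psi,\,n_{\delta\sigma}\rangle\,V_\delta. \tag{1}$$

Finally, for a rational polyhedron $P$ in a vector space with a lattice, put
$$S(P)(\xi)=\sum_{u\in P\text{ a lattice point}}e^{-\langle u,\xi\rangle},\qquad I(P)(\xi)=\int_Pe^{-\langle u,\xi\rangle}\,du.$$
Here $du$ is the lattice-normalized measure on the affine span of $P$. Both functions are continued meromorphically, and both are $0$ if $P$ contains a line. The papers [FP1] and [GP] use the opposite sign of $\xi$.

The following statement comprises Theorems 1–4 of [FP1] and their corollaries.

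**Theorem.** Fix a complement map $\Psi$, and let $\Sigma$ range over generic fans.

**(A)** Formula (1) defines an action of $\operatorname{Div}(X)\otimes\Lambda$ on $Z(\Sigma)$ by commuting operators. It lifts the action of divisors on $A^T_*(X)_{\mathbb Q}$. Modulo $M$ it is the action of Thomas [Th].

**(B)** Suppose $\Sigma$ is simplicial, with rays $\rho_1,\dots,\rho_s$, primitive generators $n_i$, and prime divisors $D_i$. Put $x_\sigma=\prod_{\rho_i\le\sigma}x_i$. Then $f\mapsto f(D_1,\dots,D_s)V_0$ induces an isomorphism
$$\Lambda[x_1,\dots,x_s]/(\mathcal I+\mathcal J)\cong Z(\Sigma).$$
Here $\mathcal I$ is the Stanley–Reisner ideal, and $\mathcal J$ is generated by the elements $x_\sigma\big(\sum_j\langle m,n_j\rangle x_j-m\big)$ with $\sigma\in\Sigma$ and $m\in\Psi(\sigma)$. The resulting product on $Z(\Sigma)$ lifts that of $A_T^*(X)_{\mathbb Q}$.

**(C)** There is a function $r$ from generic cones to $\hat\Lambda$ with the following properties.

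1. If $\Sigma$ is nonsingular, then $\prod_i\frac{D_i}{1-e^{-D_i}}\,V_0=\sum_\sigma r(\sigma)V_\sigma$.
2. If $\tau$ is a finite union of cones $\tau_i$ of the same dimension that meet only along their boundaries, then $r(\tau)=\sum_i r(\tau_i)$.
3. For every $\Sigma$, the cycle $\sum_\sigma r(\sigma)V_\sigma$ represents $\operatorname{Td}^T(X)$.
4. Each $r(\sigma)$ is the Taylor series of a meromorphic function on $N_{\mathbb C}$ that is regular at $0$.
5. The constant term $r(\sigma)(0)$ is the Todd coefficient of Pommersheim and Thomas [PT].

**(D)** Let $\mu^\Psi$ be the interpolator of [GP]. Then $r(\sigma)(\xi)=\mu^\Psi(\sigma^\vee)(-\xi)$. For every generic lattice polyhedron $P\subset M_{\mathbb R}$,
$$S(P)=\sum_F r(\sigma_F)\,I(F),$$
where $F$ runs over the faces of $P$ and $\sigma_F$ is the inner normal cone at $F$.

Properties (C1) and (C2) say that the function $r^\Psi$ of [FP1] is well defined and equals $r$. Together, (C5) and (D) give Conjecture 1 of [GP].

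## 2. Earlier proofs and what is new

Thomas [Th] proved the nonequivariant versions of (A) and (B). His proof of commutativity is a coordinate computation in rank two, using a lemma on lattice indices. Pommersheim and Thomas [PT] proved that the constant terms are independent of the subdivision, using weak factorization of fans.

Berline and Vergne [BV1] constructed $\mu$ for inner products. In [BV2] they used it to express the equivariant Todd class of a complete toric variety. Garoufalidis and Pommersheim [GP] extended the construction to complement maps.

The proof in [FP1] builds on these results. It takes commutativity from [Th] and checks the extra equivariant terms. It takes additivity and analyticity from the main theorem of [GP].

Two later papers give other proofs of parts of the theory. Fischer and Pommersheim [FP2] prove additivity and the interpolation formula without toric geometry, through squarefree expressions in the ring of (B). They refer to [FP1] for (C3) and for the comparison with [GP]. Guo, Paycha and Zhang [GPZ] treat inner products and obtain $\mu$ as the holomorphic part of $S$. They use a decomposition theorem for meromorphic germs and a Birkhoff factorization on a coalgebra of cones.

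**The new idea.** Call a cycle $\sum c_\sigma V_\sigma$ *reduced* if $c_\sigma=c_\sigma\circ p_\sigma$ for every $\sigma$. Every class has exactly one reduced representative. Existence is division with remainder, and uniqueness holds because a certain matrix is unitriangular. Then:

- $DEV_\sigma$ and $EDV_\sigma$ are reduced representatives of the same class, so they are equal.
- The Todd cycle is the reduced representative of the Todd class.
- Pushforward from a subdivision preserves reduced cycles, which gives additivity.
- The unitriangular system is the recursion that defines $\mu^\Psi$.

To my knowledge, this normal form and its use are new. The proof uses no theorem from the papers just listed. It needs no expansion of commutators, residue calculation, weak factorization or decomposition of meromorphic germs. Parts (C) and (D) do not use the presentation (B).

The tools are classical. The functionals $\varepsilon_\tau$ below are the equivariant multiplicities of Rossmann and Brion [Br2]. The identities for them in Lemmas 1 and 3 appear in essentially this form in Katz–Payne [KP, §§2–3], and we include short proofs. The spanning argument for (B) is the usual one from [Th, FP1, FP2].

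The proof also gives two small extensions.

- The recipe of [FP1] presupposes a generic nonsingular subdivision, and ours does not. Such a subdivision need not exist. For example, let $\Psi$ project onto lines in $\mathbb R^2$ along $(1,0)$. The cone spanned by $(1,\pm1)$ is generic, but every nonsingular subdivision of it contains the nongeneric ray through $(1,0)$.
- The construction extends to rational polyhedra (§7), a case that [FP2, §1.5] leaves open for this construction.

## 3. Standard facts

Let $\mathcal O$ denote the ring of meromorphic functions on a complexified rational vector space that are regular at $0$ and have rational Taylor coefficients. We identify these functions with their Taylor series.

Let $C$ be a pointed cone and $a$ a rational point. Triangulating $C$ shows that $I(C)$ and $S(a+C)$ have the form $h/q$, where $h\in\mathcal O$ and $q$ is a product of linear forms. It also shows that $I(C)$ is a homogeneous rational function of degree $-\dim C$.

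For (C) and (D) we use three textbook facts [Ba, Chapters 5, 6, 8, 13].

- **(E1)** (Lawrence, Khovanskii–Pukhlikov.) $S$ respects linear relations among indicator functions of rational polyhedra. So does $I$, if polyhedra that are not full-dimensional are given the value $0$.
- **(E2)** Duality respects linear relations among indicator functions of cones.
- **(E3)** (Brion [Br1].) If $P$ contains no line, then $S(P)=\sum_vS(v+T_v)$ and $I(P)=\sum_v I(v+T_v)$, where $T_v$ is the tangent cone of $P$ at the vertex $v$.

Suppose a fan with maximal cones $C_j$ subdivides a full-dimensional cone $C$. Inclusion–exclusion gives $[C]=\sum_j[C_j]$ modulo cones of lower dimension. Hence (E2) gives Brion's polarization identity
$$[C^\vee]=\sum_j[C_j^\vee]\quad\text{modulo cones containing lines.}\tag{2}$$

Algebraic geometry enters only to interpret cycles as classes, through the following facts.

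- **(G1)** The divisor of the character $\chi^m$ acts on $A_*^T(X)_{\mathbb Q}$ as multiplication by $m$. A divisor with $d_\sigma=0$ sends $[V_\sigma]$ to $\sum_{\delta\gtrdot\sigma}\langle d_\delta,n_{\delta\sigma}\rangle[V_\delta]$. For simplicial $X$, capping with $[X]$ identifies $A_T^*(X)_{\mathbb Q}$ with $A^T_*(X)_{\mathbb Q}$. See [Br2] and [Fu, §5.1].
- **(G2)** For nonsingular $X$, we have $\operatorname{Td}^T(X)=\prod_i\frac{D_i}{1-e^{-D_i}}\cap[X]$. In general, $\operatorname{Td}^T(X)$ is the pushforward of the Todd class of any toric resolution. See [BrV], [EG] and [Fu, §5.3].

## 4. Reduced cycles

For every subspace $L$ outside the domain of $\Psi$, choose an arbitrary projection $p_L$. This section needs no compatibility among the projections, so it applies to every fan.

Here and in §6 we also allow the cones of a fan to contain lines, except when we refer to $X$ or to nonsingularity. This covers the normal fans of polyhedra that are not full-dimensional.

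For a cone $\tau$, give $L_\tau^*$ the lattice dual to $N\cap L_\tau$. Let $C_\tau\subset L_\tau^*$ be the dual cone of $\tau$. It is pointed, and its faces are the cones $C_{\sigma\tau}=C_\tau\cap\sigma^\perp$ for $\sigma\le\tau$. Put
$$S_\tau=S(C_\tau),\qquad I_{\sigma\tau}=I(C_{\sigma\tau}),\qquad\text{so that } I_{\tau\tau}=1.$$
Define the *multiplicity* of a cycle at $\tau\in\Sigma$ by
$$\varepsilon_\tau\Big(\sum_\sigma c_\sigma V_\sigma\Big)=\sum_{\sigma\le\tau}c_\sigma|_{L_\tau}\,I_{\sigma\tau}.$$
It lies in the fraction field of the ring of power series on $L_\tau$.

Call two cycles *equivalent* if they differ by a $\hat\Lambda$-linear combination of the cycles
$$R(m,\sigma)=mV_\sigma-\sum_{\delta\gtrdot\sigma}\langle m,n_{\delta\sigma}\rangle V_\delta,\qquad m\in M_{\mathbb Q}\cap\sigma^\perp.$$
By (G1), equivalent cycles have the same class in the completed equivariant Chow group.

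**Lemma 1.** *Equivalent cycles have the same multiplicities.*

*Proof.* We show that $\varepsilon_\tau(R(m,\sigma))=0$. If $\sigma\not\le\tau$, every term vanishes. Otherwise $C_{\sigma\tau}$ is full-dimensional in $(L_\tau/L_\sigma)^*$. Its facets are the $C_{\delta\tau}$ with $\sigma\lessdot\delta\le\tau$, and their primitive inner normals are the $n_{\delta\sigma}$.

For $\xi$ in the relative interior of $\tau$, the vector field $u\mapsto e^{-\langle u,\xi\rangle}\,m|_{L_\tau}$ decays exponentially on $C_{\sigma\tau}$. The divergence theorem gives
$$\langle m,\xi\rangle\, I_{\sigma\tau}(\xi)=\sum_{\sigma\lessdot\delta\le\tau}\langle m,n_{\delta\sigma}\rangle\, I_{\delta\tau}(\xi).\qquad\square$$

**Proposition 2 (normal form).** *Every cycle is equivalent to a reduced cycle. A reduced cycle is determined by its multiplicities.*

*Proof.* For $c\in\hat\Lambda$, the series $c-c\circ p_\sigma$ vanishes on $L_\sigma$, so it lies in the ideal generated by $M_{\mathbb Q}\cap\sigma^\perp$. Hence $cV_\sigma$ is equivalent to $(c\circ p_\sigma)V_\sigma$ plus terms on larger cones. Making this replacement in order of increasing dimension produces a reduced cycle.

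If $z=\sum c_\sigma V_\sigma$ is reduced, then $I_{\tau\tau}=1$ gives
$$c_\tau=\Big(\varepsilon_\tau(z)-\sum_{\sigma<\tau}c_\sigma|_{L_\tau}\,I_{\sigma\tau}\Big)\circ p_\tau. \tag{3}$$
This determines the coefficients by induction on dimension. $\square$

## 5. Products

**Proof of (A).** Formula (1) is linear in $D$, so it extends to $\operatorname{Div}(X)\otimes\Lambda$. We make two observations about a divisor $D$.

First, *$D$ preserves reduced cycles.* Suppose $c=c\circ p_\sigma$. Then $c\,d_\sigma^\Psi$ is also unchanged by $p_\sigma$. For $\delta\gtrdot\sigma$ we have $c\circ p_\delta=c\circ p_\sigma\circ p_\delta=c$. So $D(cV_\sigma)$ is reduced.

Second,
$$\varepsilon_\tau(Dz)=d_\tau\,\varepsilon_\tau(z). \tag{4}$$
It suffices to check this for $z=V_\sigma$. Both sides vanish unless $\sigma\le\tau$. In that case, extend $d_\tau$ to some $m\in M_{\mathbb Q}$. By (1), the cycles $DV_\sigma$ and $mV_\sigma-R(m-d_\sigma^\Psi,\sigma)$ have the same coefficients on the faces of $\tau$. Lemma 1 now gives (4).

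Thus $DEV_\sigma$ and $EDV_\sigma$ are both reduced, and both have multiplicities $d_\tau e_\tau\,\varepsilon_\tau(V_\sigma)$. By Proposition 2 they are equal. This proves commutativity.

The other two assertions follow from the definitions. Write $D$ as the sum of the principal $\mathbb Q$-divisor given by $d_\sigma^\Psi$ and a divisor that vanishes on $\sigma$. By (G1), these two summands act on $[V_\sigma]$ by the two terms of (1), so (1) lifts the action on Chow groups.

Thomas's action is $\sum_{\delta\gtrdot\sigma}\langle\pi_\sigma(d_\delta),n_{\delta\sigma}\rangle V_\delta$, where $\pi_\sigma$ is induced by the projection onto $\sigma^\perp$ along $\Psi(\sigma)$. That projection is $m\mapsto m-m\circ p_\sigma$, so his formula is (1) modulo $M$. $\square$

**Proof of (B).** Put $\phi(f)=f(D_1,\dots,D_s)V_0$. By (A), this map is well defined and its kernel is an ideal.

As a piecewise linear function, $D_i$ is $1$ at $n_i$ and $0$ at the other $n_j$. Suppose $\rho_i\not\le\sigma$. By (1), $D_iV_\sigma$ is a positive multiple of $V_{\sigma+\rho_i}$ if $\sigma+\rho_i\in\Sigma$, and is $0$ otherwise. Hence $\phi$ kills $\mathcal I$ and sends $x_\sigma$ to a positive multiple of $V_\sigma$.

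The divisor $\sum_j\langle m,n_j\rangle D_j$ is the linear function $m$. For $m\in\Psi(\sigma)$ it sends $V_\sigma$ to $mV_\sigma$, by (1). So $\phi$ also kills $\mathcal J$.

Modulo $\mathcal I+\mathcal J$, the $\Lambda$-span of the $x_\sigma$ contains $1$ and is stable under each $x_i$. Indeed, if $\rho_i\not\le\sigma$, then $x_ix_\sigma$ is $x_{\sigma+\rho_i}$ or $0$. If $\rho_i\le\sigma$, take the $m\in\Psi(\sigma)$ that agrees with $D_i$ on $\sigma$. Then
$$x_ix_\sigma\equiv m\,x_\sigma-\sum_{\rho_j\not\le\sigma}\langle m,n_j\rangle\,x_jx_\sigma.$$
So the $x_\sigma$ span the quotient. They map to a basis of $Z(\Sigma)$, so the induced map is an isomorphism. By (A), the class of $\phi(f)$ is $f(D_1,\dots,D_s)\cap[X]$, so the product lifts that of $A_T^*(X)_{\mathbb Q}$. $\square$

## 6. The Todd cycle

Call $z\in\hat Z(\Sigma)$ a *Todd cycle* if $\varepsilon_\tau(z)=S_\tau$ for every $\tau\in\Sigma$.

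**Nonsingular fans.** Let $\Sigma$ be nonsingular and generic, and put
$$t=\prod_i\frac{D_i}{1-e^{-D_i}}\,V_0. \tag{5}$$
Give $M$ degree $1$ and $V_\sigma$ degree $\dim\sigma$. Each $D_i$ then has degree $1$, and each $\varepsilon_\tau$ is homogeneous. So (5) makes sense, and the two observations of §5 apply to it degree by degree. In particular, $t$ is reduced.

On $L_\tau$, the $D_i$ with $\rho_i\le\tau$ restrict to the lattice basis $m_i$ that generates $C_\tau$, and the other $D_i$ vanish. By (4),
$$\varepsilon_\tau(t)=\prod_{\rho_i\le\tau}\frac{m_i}{1-e^{-m_i}}\cdot\prod_{\rho_i\le\tau}\frac1{m_i}=S_\tau.$$
So $t$ is a reduced Todd cycle.

**Refinements.** Let $\Sigma'$ refine $\Sigma$. For $\alpha\in\Sigma'$, let $\bar\alpha$ be the smallest cone of $\Sigma$ that contains it. The usual pushforward of cycles is the $\hat\Lambda$-linear map
$$\pi_*V_\alpha=\begin{cases}V_{\bar\alpha}&\text{if }\dim\alpha=\dim\bar\alpha,\\0&\text{otherwise.}\end{cases}$$

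**Lemma 3.** *The map $\pi_*$ sends reduced cycles to reduced cycles, and Todd cycles to Todd cycles.*

*Proof.* If $\dim\alpha=\dim\bar\alpha$, then $p_\alpha=p_{\bar\alpha}$. This proves the first claim.

For the second, fix $\tau\in\Sigma$, and let $\tau_j$ be the cones of $\Sigma'$ that lie in $\tau$ and have its dimension. By (2) and (E1), $S_\tau=\sum_jS_{\tau_j}$. So it suffices to show that
$$\varepsilon_\tau(\pi_*V_\alpha)=\sum_j\varepsilon_{\tau_j}(V_\alpha)\qquad\text{for all }\alpha\in\Sigma'.$$

Both sides vanish unless $\alpha\subset\tau$. In that case, the images in $L_\tau/L_\alpha$ of the cones $\tau_j\ge\alpha$ subdivide the image of $\tau$, as one sees near a relative interior point of $\alpha$. The duals of these images are the $C_{\alpha\tau_j}$ and $C_\tau\cap\alpha^\perp=C_{\bar\alpha\tau}$. The last cone is full-dimensional in $(L_\tau/L_\alpha)^*$ exactly when $\dim\alpha=\dim\bar\alpha$. By (2) and (E1), the sum $\sum_{\tau_j\ge\alpha}I_{\alpha\tau_j}$ equals $I_{\bar\alpha\tau}$ in that case, and $0$ otherwise. $\square$

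**Proof of (C).** Let $\Sigma$ be any fan, and choose a nonsingular refinement $\Sigma'$ [Fu, §2.6]. Form the Todd cycle (5) on $\Sigma'$ using an auxiliary complement map, namely the orthogonal projections for some rational inner product. Push this cycle forward to $\Sigma$, and reduce it with respect to our projections $p_L$.

The definition of a Todd cycle involves no projections. So Lemmas 3 and 1 show that the result is a Todd cycle. By Proposition 2:

> *Every fan $\Sigma$ has exactly one reduced Todd cycle $t_\Sigma$.*

By (3), the coefficients $r(\tau)\in\hat\Lambda$ of $t_\Sigma$ satisfy
$$r(\tau)=\Big(S_\tau-\sum_{\sigma<\tau}r(\sigma)|_{L_\tau}\,I_{\sigma\tau}\Big)\circ p_\tau. \tag{6}$$
This recursion involves only the faces of $\tau$. So $r(\tau)$ does not depend on the fan, and for generic $\tau$ it depends only on $\tau$ and $\Psi$. Every cone lies in the fan of its own faces, so $r$ is defined on all cones.

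*(C1).* The cycle (5) is a reduced Todd cycle, so it equals $t_\Sigma$.

*(C2).* Lemma 3 and uniqueness give $\pi_*t_{\Sigma'}=t_\Sigma$ for every refinement. Comparing coefficients of $V_\tau$ proves additivity when the pieces are the maximal cones of a fan. In general, cut $L_\tau$ by all facet hyperplanes of $\tau$ and of the $\tau_i$. Each resulting chamber in $\tau$ lies in exactly one $\tau_i$. Now apply the case just proved to $\tau$ and to each $\tau_i$.

*(C3).* By (A) and (G2), the cycle formed on $\Sigma'$ represents the Todd class of the resolution, and its pushforward represents $\operatorname{Td}^T(X)$. Reduction does not change the class.

*(C4).* By (6) and induction, $q\cdot r(\tau)|_{L_\tau}\in\mathcal O$ for some product $q$ of nonzero linear forms. If a linear form $\ell$ divides the Taylor series of $h\in\mathcal O$, then $h/\ell\in\mathcal O$. Since $r(\tau)$ is a power series, we may cancel the factors of $q$ one at a time. So $r(\tau)|_{L_\tau}\in\mathcal O$, and composing with $p_\tau$ gives $r(\tau)\in\mathcal O$.

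*(C5).* The coefficient in [PT] is defined by expanding (5) with Thomas's action on a generic nonsingular subdivision and summing over the maximal cones. By (A), (C1) and (C2), this gives $r(\sigma)(0)$. $\square$

**Proof of (D).** Put $\tilde\mu(\tau)(\xi)=\mu^\Psi(\tau^\vee)(-\xi)$. The definition of a $\Psi$-compatible interpolator in [GP, §2] imposes two conditions. The first is $\tilde\mu(\tau)=\tilde\mu(\tau)\circ p_\tau$. The second is the interpolation identity in the quotient $M_{\mathbb R}/\tau^\perp=L_\tau^*$.

The supporting cone of $C_\tau$ along $C_{\sigma\tau}$ is the image of $\sigma^\vee$. So for $C_\tau$ that identity reads
$$S_\tau=\sum_{\sigma\le\tau}\tilde\mu(\sigma)|_{L_\tau}\,I_{\sigma\tau}.$$
Together, the two conditions are the recursion (6). Hence $\tilde\mu=r$. For orthogonal projections, this is also the defining recursion of [BV1].

Now let $P$ be a lattice polyhedron. If $P$ contains a line, so does every face, and both sides of the claimed formula vanish. Otherwise, at each vertex $v$ the normal cone $\sigma_v$ is full-dimensional, and the tangent cone at $v$ of a face $F\ni v$ is $C_{\sigma_F\sigma_v}$. Applying (E3), then (6), then (E3) again gives
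$$S(P)=\sum_ve^{-v}S_{\sigma_v}=\sum_Fr(\sigma_F)\sum_{v\in F}e^{-v}I_{\sigma_F\sigma_v}=\sum_Fr(\sigma_F)\,I(F). \tag{7}$$
This completes the proof of the theorem. $\square$

## 7. Rational polyhedra

Fix $a\in M_{\mathbb Q}$. In §6, replace $S_\tau$ by $S_\tau^a=e^{a}S(a+C_\tau)$, where $a$ is restricted to $L_\tau$. Replace (5) by
$$t^a=\prod_i\frac{D_i\,e^{-\theta_iD_i}}{1-e^{-D_i}}\,V_0,\qquad\theta_i=\lceil\langle a,n_i\rangle\rceil-\langle a,n_i\rangle.$$

For nonsingular $\tau$, summing geometric series gives $S^a_\tau=\prod_{\rho_i\le\tau}e^{-\theta_im_i}/(1-e^{-m_i})$. By (4), this equals $\varepsilon_\tau(t^a)$. Translating (2) by $a$ gives $S^a_\tau=\sum_jS^a_{\tau_j}$, so Lemma 3 still holds.

The same proof therefore produces an additive function $r_a$ with values in $\mathcal O$, whose values on generic nonsingular cones are the coefficients of $t^a$. By the analogue of (6), $r_a(\sigma)$ depends on $a$ only through $a|_{L_\sigma}$.

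All points of a face $F$ of a rational polyhedron $P$ have the same restriction to $L_{\sigma_F}$. So the computation (7), with $S^v_{\sigma_v}$ in place of $S_{\sigma_v}$, gives
$$S(P)=\sum_Fr_{a_F}(\sigma_F)\,I(F),$$
where $a_F$ is any rational point of $F$. This is the local Euler–Maclaurin formula of [BV1, GP] for rational polyhedra, now obtained from cycle-level products.
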